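\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Var}{\mathbf{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\reln}{t_{\mathrm{rel}}^{(n)}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\mixmu}{t_{\mathrm{mix},\mu}}
\newcommand{\mixmun}{t_{\mathrm{mix},\mu_n}^{(n)}}

\begin{document}

\title{Hitting times and cutoff by a first moment argument}
\author{Claude}
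\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a sequence of finite reversible Markov chains in continuous time, started from distributions $\mu_n$, whose relaxation times are negligible compared with their mixing times. A theorem of Hermon characterizes cutoff from $\mu_n$ by concentration of the hitting times of the large sets that are hardest to hit, either in probability or in expectation.

We give a short, self-contained proof. It uses two functions on the state space whose stationary means are at most of the order of the relaxation time, and one sublevel set of their sum. It needs neither Starr's maximal inequality, nor eigenvalues of killed chains, nor a comparison between sets of different sizes.

We also show by an example that one normalization in the published statement has to be corrected, and we determine what the uncorrected condition says about mixing.
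\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Hermon \cite{H}, which describes cutoff from prescribed initial distributions in terms of hitting times.

Aldous \cite{A} showed that expected hitting times determine the mixing time of a reversible chain up to a constant factor. Later versions of this result are due to Lov\'asz and Winkler \cite{LW}, Oliveira \cite{O}, and Peres and Sousi \cite{PS}. Basu, Hermon and Peres \cite{BHP} obtained a comparison precise enough to detect cutoff, by means of Starr's maximal inequality \cite{Starr}. Hermon \cite{H} carried their method over to arbitrary initial distributions and to sets that maximize the expected hitting time. The proofs of the precise comparison that we know of all go through Starr's inequality; see \cite[Lemma A.6]{CP} for a recent use of that argument.

\medskip

Throughout, $(\Omega,P,\pi)$ is an irreducible reversible chain with $2\le|\Omega|<\infty$. We run it in continuous time, so that $(X_t)_{t\ge0}$ has transition matrices $H_t=e^{-t(I-P)}$. The symbols $\h_\mu$ and $\E_\mu$ stand for probability and expectation when $X_0\sim\mu$, and $T_A:=\inf\{t\ge0:X_t\in A\}$. Let $\lambda$ be the least non-zero eigenvalue of $I-P$ and put $\rel:=1/\lambda$. Set
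\[
d_\mu(t):=\max_{B\subseteq\Omega}\bigl(\h_\mu[X_t\in B]-\pi(B)\bigr),\qquad
\mixmu(\eps):=\min\{t\ge0:d_\mu(t)\le\eps\},
\]
and $\mixmu:=\mixmu(1/4)$.

\begin{definition}
Let $\alpha,\eps\in(0,1)$. A set $A$ is \emph{$(\alpha,\mu)$-worst} if it maximizes $\E_\mu[T_A]$ subject to $\pi(A)\ge\alpha$. Define
\begin{align*}
k_{A,\mu}(\eps)&:=\min\{t\ge0:\h_\mu[T_A>t]\le\eps\},\\
\hit_{\alpha,\mu}(\eps)&:=\min\{t\ge0:\h_\mu[T_B>t]\le\eps\text{ for all }B\text{ with }\pi(B)\ge\alpha\}.
\end{align*}
\end{definition}

For a sequence of chains, a superscript $(n)$ refers to the $n$-th chain.

\begin{definition}
A sequence of chains with initial distributions $\mu_n$ has a \emph{$\mu_n$-cutoff} if $\mixmun(\eps)/\mixmun(1-\eps)\to1$ for all $\eps\in(0,1)$. It has a \emph{$\hit_{\alpha,\mu_n}$-cutoff} if
\[
\hit^{(n)}_{\alpha,\mu_n}(\eps)-\hit^{(n)}_{\alpha,\mu_n}(1-\eps)=o\bigl(\hit^{(n)}_{\alpha,\mu_n}(1/4)\bigr)\quad\text{for all }\eps\in(0,1/4).
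\]
\end{definition}

Here is the main theorem of \cite{H}, with the correction explained in Remark \ref{rem:correction}.

\begin{maintheorem}\label{thm:main}
Consider finite irreducible reversible chains $(\Omega_n,P_n,\pi_n)$ with initial distributions $\mu_n$, and suppose that $\reln=o(\mixmun(\delta))$ for some $\delta\in(0,1)$. Fix any $\alpha\in(0,1)$ and any $(\alpha,\mu_n)$-worst sets $A_n$. The following three conditions are equivalent.
\begin{itemize}
\item[(i)] There is a $\mu_n$-cutoff.
\item[(ii)] There is a $\hit_{\alpha,\mu_n}$-cutoff.
\item[(iii)] $\h_{\mu_n}\bigl[\,|T_{A_n}-\mixmun|<\eps\,\mixmun\bigr]\to1$ for all $\eps>0$.
\end{itemize}
Each of them implies
\begin{itemize}
\item[(iii$'$)] $\h_{\mu_n}\bigl[\,|T_{A_n}-\mixmun|<\eps\,\E_{\mu_n}[T_{A_n}]\bigr]\to1$ for all $\eps>0$.
\end{itemize}
If $\E_{\mu_n}[T_{A_n}]=O(\mixmun)$, then all four conditions are equivalent.
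\end{maintheorem}

Condition (i) involves neither $\alpha$ nor $A_n$. It therefore makes no difference whether (ii) and (iii) are required for some choice of $\alpha$ and $A_n$, as in \cite{H}, or for every choice.

\begin{remark}\label{rem:correction}
The statement printed in \cite{H} is that (i), (ii) and (iii$'$) are equivalent, with no bound on $\E_{\mu_n}[T_{A_n}]$. In that generality \emph{(iii$'$) does not imply (i)}, as Example \ref{ex} shows. An event of vanishing probability can make $\E_{\mu_n}[T_{A_n}]$ much larger than the typical value of $T_{A_n}$. The step from (4.21) to (4.22) in \cite{H} treats (iii$'$) as if it were (iii). Theorem \ref{thm:main} contains every implication of the printed statement that is true, and Remark \ref{rem:exact} gives the exact content of (iii$'$).
\end{remark}

We deduce the theorem from a cycle of three inequalities for a single chain.

\begin{proposition}\label{prop:cycle}
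Let $\alpha\in(0,1)$, let $A$ be $(\alpha,\mu)$-worst, and let $0<\eps<\eps+\eta<1$. Put $w:=\frac{8\rel}{\alpha(1-\alpha)\eta}$. Then
\begin{align}
k_{A,\mu}(\eps+\eta)\le\hit_{\alpha,\mu}(\eps+\eta)&\le\mixmu(\eps)+w,\label{eq:easy}\\
\mixmu(\eps+\eta)&\le k_{A,\mu}(\eps)+w.\label{eq:hard}
\end{align}
\end{proposition}

Two ideas in the proof of \eqref{eq:hard} are borrowed. From \cite{BHP} we take the idea of waiting until the chain hits a large set of states that are good for one test set. From \cite[Lemma 4.8]{H} we take the way in which the maximality of $A$ is used, in \eqref{eq:exchange} below. The argument for \eqref{eq:easy} is the usual one (cf.\ \cite[Corollary 4.3]{H}), and Lemma \ref{lem:h} is classical \cite[Proposition 3.21]{AF}. Lemma \ref{lem:g} bounds a function of time by the integral of its derivative, a standard device for semigroups \cite{Stein}. It also appears in the non-reversible part of \cite[Proposition 1.9]{H}, where the derivative is bounded by $1$ and a factor $\log\rel$ is lost.

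The simplification comes from measuring how good a state is by a \emph{time} $g(x)$, whose stationary mean is at most $\rel$ by the spectral theorem. This time can be added to $\E_x[T_A]$, and Markov's inequality then gives a single set that competes with $A$ at the same level $\alpha$. The following parts of the proof in \cite{H} are no longer needed:
\begin{itemize}
\item Starr's inequality and the optimization that follows it (Theorem 2.3 to Corollary 3.2);
\item the Dirichlet eigenvalue and tail estimates for killed chains (Lemma 4.1);
\item the passage between different values of $\alpha$ (Corollary 4.4 and Proposition 4.5);
\item the intersection of good sets over infinitely many scales (Lemma 4.6);
\item the separate asymptotic arguments for the different implications.
\end{itemize}
Our error term is proportional to $1/\eta$, while the comparisons of $\hit$ with $\mix$ in \cite{BHP,H} have errors logarithmic in $1/\eta$. This has no effect on Theorem \ref{thm:main}.

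\section{Two first moment estimates}

For $f\in\mathbb R^\Omega$ we write $\E_\pi f$, $\Var_\pi f$ and $\|f\|_2$ for its mean, variance and $L^2$ norm under $\pi$. By reversibility, $I-P$ is self-adjoint for the inner product $\langle f,g\rangle_\pi:=\E_\pi[fg]$. Its eigenvalues on the functions of mean zero are at least $\lambda$. In particular, $\Var_\pi f\le\rel\langle(I-P)f,f\rangle_\pi$ for every $f$.

\begin{lemma}\label{lem:h}
For every non-empty $A\subseteq\Omega$, the function $h(x):=\E_x[T_A]$ satisfies $\E_\pi h\le\rel/\pi(A)$.
\end{lemma}

\begin{proof}
We have $h=0$ on $A$ and, by conditioning on the first step, $(I-P)h=1$ off $A$. Hence
\[
\pi(A)(\E_\pi h)^2\le\Var_\pi h\le\rel\langle(I-P)h,h\rangle_\pi=\rel\,\E_\pi h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:g}
For every $B\subseteq\Omega$ there is a function $g\ge0$ with $\E_\pi g\le\rel$ such that
\[
|H_t(x,B)-\pi(B)|\le g(x)/t\quad\text{for all }x\in\Omega\text{ and }t>0.
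\]
\end{lemma}

\begin{proof}
Let $f_u(x):=H_u(x,B)-\pi(B)$ and
\[
g(x):=\int_0^\infty|u\,\partial_uf_u(x)|\,du.
\]
Since $f_u\to0$ as $u\to\infty$, we have $|f_t(x)|\le\int_t^\infty|\partial_uf_u(x)|\,du\le g(x)/t$.

The function $f_0=1_B-\pi(B)$ has mean zero and $\|f_0\|_2\le1/2$. Expand it in an orthonormal eigenbasis of $I-P$. Passing from $f_0$ to $u\,\partial_uf_u$ multiplies a component with eigenvalue $\gamma\ge\lambda$ by $-u\gamma e^{-u\gamma}$. As $z\le e^{z/2}$ for $z\ge0$, this factor has modulus at most $e^{-\lambda u/2}$. Therefore
\[
\E_\pi g\le\int_0^\infty\|u\,\partial_uf_u\|_2\,du\le\frac12\int_0^\infty e^{-\lambda u/2}\,du=\rel.\qedhere
\]
\end{proof}

\section{Inequalities between mixing times and hitting times}

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
The first inequality in \eqref{eq:easy} holds by definition. For the second, let $t:=\mixmu(\eps)$ and let $\pi(B)\ge\alpha$. The function $x\mapsto\h_x[T_B>w]$ takes values in $[0,1]$. So the Markov property at time $t$, Markov's inequality and Lemma \ref{lem:h} give
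\[
\h_\mu[T_B>t+w]\le d_\mu(t)+\h_\pi[T_B>w]\le\eps+\frac{\rel}{\alpha w}\le\eps+\eta.
\]

To prove \eqref{eq:hard}, set
\[
t:=k_{A,\mu}(\eps),\qquad K:=\frac{2\rel}{\alpha(1-\alpha)},\qquad s:=\frac{2K}{\eta}=\frac w2.
\]
Fix any $B\subseteq\Omega$. Take $h(x)=\E_x[T_A]$, take $g$ from Lemma \ref{lem:g} for the set $B$, and let
\[
D:=\{x\in\Omega:g(x)+h(x)\le K\}.
\]
By the two lemmas, $\E_\pi[g+h]\le2\rel/\alpha=(1-\alpha)K$. Thus $\pi(D)\ge\alpha$ by Markov's inequality. Since $A$ is worst, $\E_\mu[T_D-T_A]\le0$. This is the first inequality in
\begin{equation}\label{eq:exchange}
\E_\mu[(T_D-T_A)^+]\le\E_\mu[(T_A-T_D)^+]\le\E_\mu[h(X_{T_D})]\le K,
\end{equation}
and the second is the strong Markov property at $T_D$. It follows that
\[
\h_\mu[T_D>t+s]\le\h_\mu[T_A>t]+\h_\mu[T_D-T_A>s]\le\eps+K/s.
\]
On the event $\{T_D\le t+s\}$, the chain is at time $T_D$ in a state where $g\le K$, and at least $s$ units of time remain until $t+2s$. By the strong Markov property and Lemma \ref{lem:g},
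\[
\h_\mu[X_{t+2s}\in B]-\pi(B)\le\h_\mu[T_D>t+s]+K/s\le\eps+2K/s=\eps+\eta.
\]
As $B$ was arbitrary, $d_\mu(t+w)\le\eps+\eta$, which is \eqref{eq:hard}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $(F_n)$ and $(G_n)$ each be one of the three sequences of non-increasing functions
\[
\mixmun(\cdot),\qquad\hit^{(n)}_{\alpha,\mu_n}(\cdot),\qquad k_n(\cdot):=k_{A_n,\mu_n}(\cdot).
\]
For fixed $0<a<b<1$, Proposition \ref{prop:cycle} gives
\begin{equation}\label{eq:compare}
F_n(b)\le\mixmun\bigl(\tfrac{a+b}2\bigr)+O(\reln)\le G_n(a)+O(\reln).
\end{equation}
Since the roles of $F_n$ and $G_n$ can be exchanged, for each fixed $\eps\in(0,1)$ we get
\begin{equation}\label{eq:squeeze}
G_n\bigl(\tfrac{1+\eps}2\bigr)-O(\reln)\le F_n(\eps)\le G_n\bigl(\tfrac\eps2\bigr)+O(\reln).
\end{equation}

Call $(G_n)$ \emph{flat at} $(s_n)$ if $G_n(\eps)=(1+o(1))s_n$ for every $\eps\in(0,1)$. By monotonicity, (i) says that the first of our three sequences is flat at some $(s_n)$, and (ii) says the same of the second. Condition (iii) says that $T_{A_n}/\mixmun\to1$ in probability. Equivalently, all quantiles of this ratio tend to $1$, that is, the third sequence is flat at $(\mixmun)$.

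Suppose that one of the three sequences, $(G_n)$, is flat at $(s_n)$. By \eqref{eq:squeeze},
\[
\mixmun(\delta)\le(1+o(1))s_n+O(\reln),
\]
so the hypothesis of the theorem yields $\reln=o(s_n)$. Then \eqref{eq:squeeze} shows that all three sequences are flat at $(s_n)$. In particular $s_n\sim\mixmun$, so they are all flat at $(\mixmun)$. This proves that (i), (ii) and (iii) are equivalent.

If (iii) holds, then $\E_{\mu_n}[T_{A_n}]\ge(1-o(1))\mixmun$, and (iii$'$) follows. If $\E_{\mu_n}[T_{A_n}]\le C\mixmun$, then (iii$'$) with $\eps/C$ in place of $\eps$ gives (iii). \qed

\begin{remark}
The same proof shows that (iii) can be replaced by a condition that does not mention mixing: $T_{A_n}/s_n\to1$ in probability for some numbers $s_n>0$.
\end{remark}

\begin{remark}\label{rem:exact}
Put $r_n:=\E_{\mu_n}[T_{A_n}]$. In the setting of Theorem \ref{thm:main}, with no bound on $r_n$, condition (iii$'$) is equivalent to
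\[
\mixmun(\eps)=\mixmun+o(r_n)\quad\text{for all }\eps\in(0,1).
\]
Indeed, Markov's inequality gives $k_n(\delta/2)\le2r_n/\delta$, so $\reln=o(r_n)$ by \eqref{eq:squeeze} and the hypothesis. Condition (iii$'$) says that $k_n(\eps)=\mixmun+o(r_n)$ for all $\eps$, and \eqref{eq:squeeze} transfers this property between $k_n(\cdot)$ and $\mixmun(\cdot)$.
\end{remark}

\begin{remark}
Let $\mix(\eps):=\max_\mu\mixmu(\eps)$. In each period of length $\mix(\alpha/2)$, a set $A$ with $\pi(A)\ge\alpha$ is hit with conditional probability at least $\alpha/2$. With the standard bound $\mix(\eps)\le\lceil\log_2(1/\eps)\rceil\mix(1/4)$, this gives $\E_\mu[T_A]\le C_\alpha\mix(1/4)$. So all four conditions are equivalent whenever $\mixmun$ has the order of the worst-case mixing time. This covers transitive chains started from a point, and \cite[Corollary 1.6]{H} needs no correction.
\end{remark}

\section{An example}

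The following example is not used in the proof of Theorem \ref{thm:main}. It shows that (iii$'$) alone does not imply $\mu_n$-cutoff.

\begin{example}\label{ex}
Let $n\ge3$ and $\Omega_n:=\{0,1,\ldots,n^3\}$. The chain steps down with probability $3/4$ and up with probability $1/4$, and it stays put when the step would leave $\Omega_n$. It is reversible, with $\pi_n(j)$ proportional to $3^{-j}$. All its eigenvalues other than $1$ are at most $\sqrt3/2$ \cite[Section XVI.3]{F}, so $\reln\le8$. Take $\alpha=1/2$. Since $\pi_n(0)>2/3$, every set of measure at least $1/2$ contains $0$. Hence $A_n:=\{0\}$ is worst for every initial distribution. Let
\[
\mu_n(n):=\tfrac12,\qquad\mu_n(2n):=\tfrac12-\tfrac1n,\qquad\mu_n(n^3):=\tfrac1n.
\]

From $n$ or $2n$, the walk reaches $n^3$ before $0$ with probability at most $3^{2n-n^3}$. Until it reaches an endpoint it is a random walk with drift $-1/2$. By the law of large numbers, the law of $T_{A_n}/n$ under $\h_{\mu_n}$ therefore converges to the uniform law on $\{2,4\}$. Thus $k_n(\eps)\sim4n$ for $\eps<1/2$ and $k_n(\eps)\sim2n$ for $\eps>1/2$. Inequality \eqref{eq:compare}, which rests only on Proposition \ref{prop:cycle}, now gives
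\[
\mixmun(1/4)\sim4n,\qquad\mixmun(3/4)\sim2n.
\]
So $\reln=o(\mixmun)$, and there is no $\mu_n$-cutoff.

On the other hand, from $n^3$ the walk needs at least $n^3$ steps to reach $0$, and steps occur at rate $1$. Hence $\E_{\mu_n}[T_{A_n}]\ge n^2$. Since $|T_{A_n}-\mixmun|\le3n$ with probability tending to $1$, condition (iii$'$) holds.
\end{example}

\end{document}
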